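# A short proof and a closed formula for the Hirzebruch classes of vexillary degeneracy loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Chen and Tarasca compute the motivic Hirzebruch class of a vexillary degeneracy locus from a raising-operator formula for a resolution, followed by a recursion over strata. We give a short proof based on one fibre count and one push-forward. It treats all rank conditions at once and replaces the recursion by a closed formula. Two of the original explicit formulas are false in general. We give counterexamples and prove the corrected formulas under the original hypothesis.

## 1. Introduction

### Previous results

Kempf and Laksov [KL] and Fulton [F1] found determinantal formulas for the fundamental classes of Grassmannian and vexillary degeneracy loci; see also [AF]. For a single bundle map, Parusiński and Pragacz [PP] computed the Chern–Schwartz–MacPherson class by a binomial sieve; see [FR, R] for later developments. Fehér, Rimányi and Weber [FRW, §8] gave a $q$-binomial version of that sieve for motivic Chern classes. Formulas of a different kind, for Schubert cells, appear in [FRW, AMSS].

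For vexillary loci $W$, the main result of Anderson, Chen and Tarasca [ACT] has three parts.

- Theorem 1, made explicit in their Theorem 3.1, gives the Hirzebruch class of a resolution $\widetilde\Omega\to W$ as a universal operator applied to the determinantal formula for $[W]$.
- Theorem 2 expands this class in the classes of subloci of $W$.
- Theorem 3 concludes that the Hirzebruch class of every $W$ can be computed.

Their proof of Theorem 1 passes through four successive cases and uses determinant identities from [AF]. Theorem 2 uses a recursion over Schubert varieties in the fibres. Theorem 3 uses a second recursion, over strata of strata, in which the rank conditions are reduced and inflated at each step. Jeon [J] follows the same strategy for isotropic loci. I know of no other proof.

### What is new

1. One computation gives the operator formula for all rank conditions. The only determinant identity it uses is Vandermonde's.
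2. The fibres are towers of Grassmannians, so their classes are products. Multiplying out the product gives the expansion in subloci.
3. The product can be inverted one factor at a time. This gives a closed formula for the class of $W$, with no recursion and no auxiliary flags.

We also derive the smoothness of the resolution from the hypothesis of [ACT], a step left implicit there.

The push-forward technique comes from Kazarian, Anderson–Fulton [AF] and Darondeau–Pragacz [DP]. The inversion extends the single-map sieve of [PP, FRW]. We prove what we need of both, and we use no result of [ACT].

**Two corrections are necessary.** As printed, Theorem 2 of [ACT] omits some terms, and the formula of Theorem 3.1 can fail when the prescribed kernel dimensions are not $1,2,\dots,t$. Section 6 gives a counterexample to each. We prove their Theorems 1 and 3 for all triples, together with corrected forms of these two formulas. Numbering refers to the arXiv version.

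## 2. Statement

### Loci

Let $X$ be a smooth irreducible variety over an algebraically closed field of characteristic zero. Fix vector bundles
$$E_1\subseteq\cdots\subseteq E_t\xrightarrow{\ \varphi\ }F_1\twoheadrightarrow\cdots\twoheadrightarrow F_t,\qquad \operatorname{rk}E_a=p_a,\quad \operatorname{rk}F_a=q_a,$$
where the inclusions are subbundles. Pull-backs are omitted from the notation, and sequences are compared componentwise.

Let $\varphi_a:E_a\to F_a$ be the induced map. Its kernel at $x\in X$ is $K_a(x)$, of dimension $d_a(x)$. Note that $K_1(x)\subseteq\cdots\subseteq K_t(x)$. For $m,d\in\mathbb Z^t$ put
$$W_m=\{x: d(x)\ge m\},\qquad X_d=\{x:d(x)=d\}.$$
These loci carry the scheme structures defined by minors. Thus on $X_d$ the $K_a$ are subbundles, and their formation commutes with base change.

Call $m$ *admissible* if $0=m_0\le m_1\le\cdots\le m_t$ and $m_a\le p_a$ for all $a$. For such $m$, let $\pi:G_m\to X$ parametrize flags
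$$0=U_0\subseteq U_1\subseteq\cdots\subseteq U_t,\qquad U_a\subseteq E_a,\quad \operatorname{rk}U_a=m_a .$$
It is the tower of Grassmann bundles $\mathrm{Gr}(m_a-m_{a-1},E_a/U_{a-1})$. Let $Z_m\subseteq G_m$ be the subscheme where $\varphi_a|_{U_a}=0$ for all $a$. Put
$$\ell(m)=\sum_a(m_a-m_{a-1})(q_a-p_a+m_a).$$

Fix an admissible sequence $k$ of positive integers. Then $W_k$ is the vexillary locus of the triple $(k,p,q)$. (If some $k_a>p_a$, the locus is empty.) Our hypothesis is:

> **(H)** For every $d\ge k$, the scheme $X_d$ is empty or smooth of pure codimension $\ell(d)$.

Section 6 checks that this is the hypothesis of [ACT].

### Hirzebruch classes

Let
$$Q(z)=\frac{z(1+y)}{1-e^{-z(1+y)}}-zy\ \in\ 1+z\,\mathbb Q[y][[z]].$$
For a bundle $B$ with Chern roots $\beta_j$, put $Q(B)=\prod_j Q(\beta_j)$ and $Q(z\otimes B)=\prod_j Q(z+\beta_j)$. Both extend multiplicatively to virtual bundles.

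Write $[Y]\in K_0(\mathrm{Var}/X)$ for the class of a variety over $X$, and $\mathbb L$ for the class of the affine line. Brasselet, Schürmann and Yokura [BSY] construct a group homomorphism
$$T_y:K_0(\mathrm{Var}/X)\longrightarrow \Lambda:=A^*(X)\otimes\mathbb Q[y].$$
Here Chow homology and cohomology of smooth varieties are identified. It satisfies $T_y(\mathbb L\alpha)=-y\,T_y(\alpha)$. If $Y$ is smooth with tangent bundle $\mathcal T_Y$ and $g:Y\to X$ is proper, then $T_y[Y]=g_*Q(\mathcal T_Y)$.

### Operators

Let $m$ be admissible and put $n=m_t$. For $1\le i\le n$, let $a=a(i)$ be the index with $m_{a-1}<i\le m_a$. Set
$$E(i)=E_a,\quad F(i)=F_a,\quad c(i)=c(F_a-E_a),\quad \lambda_i=q_a-p_a+m_a .$$
The sequence $\lambda$ need not be a partition. Define $\Delta_m$ and the action of the raising operators $R_i$ by
$$\Delta_m=\det\big(c(i)_{\lambda_i+j-i}\big)_{i,j=1}^n,\qquad R_1^{\nu_1}\cdots R_n^{\nu_n}\Delta_m=\det\big(c(i)_{\lambda_i+\nu_i+j-i}\big)_{i,j=1}^n .$$
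Chern classes of negative index are zero. Extend this action $\Lambda$-linearly to power series in the $R_i$; for degree reasons only finitely many terms contribute. Finally put
$$\Theta_m(R)=\prod_{i=1}^n\Bigg(Q\big(R_i\otimes(F(i)-E(i))\big)\prod_{j=1}^{m_{a(i)}}Q(R_i-R_j)\Bigg)^{-1}.$$

### Coefficients

Let ${d\brack r}\in\mathbb Z[\mathbb L]$ be the Gaussian binomial coefficient, which is the class of $\mathrm{Gr}(r,d)$. It is zero unless $0\le r\le d$. For $s\in\mathbb Z$ and $r\ge0$ put
$$\gamma(s,r)=\begin{cases}(-1)^{r-s}\,\mathbb L^{\binom{r-s+1}{2}}{r-1\brack s-1}&\text{if }1\le s\le r,\\ 1&\text{if }s\le 0\text{ and }r=0,\\ 0&\text{otherwise,}\end{cases}$$
and
$$\Gamma_{k,m}(\mathbb L)=\prod_{a=1}^t\gamma(k_a-m_{a-1},\,m_a-m_{a-1}).$$

**Theorem.**

**(a)** *Assume* (H). *For every admissible $m\ge k$, the scheme $Z_m$ is smooth and*
$$T_y[Z_m]=(\Theta_m\Delta_m)\cdot T_y[X].$$

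**(b)** *If $k=(1,2,\dots,t)$, then, with $|m|=\sum_a m_a$,*
$$[Z_k]=\sum_{m\in\mathbb Z^t,\ m\ge k}\mathbb L^{|m|-|k|}\,[W_m].$$

**(c)** *For every $k$,*
$$[W_k]=\sum_{m\ge k\ \mathrm{admissible}}\Gamma_{k,m}(\mathbb L)\,[Z_m].$$

*Consequently, under* (H),
$$\boxed{\,T_y[W_k]=\sum_{m\ge k\ \mathrm{admissible}}\Gamma_{k,m}(-y)\,(\Theta_m\Delta_m)\cdot T_y[X].\,}\tag{1}$$

All the sums are finite. Parts (b) and (c) do not need (H). They hold in $K_0(\mathrm{Var}/X)$, so they apply to motivic Chern classes as well.

## 3. Counting fibres: proof of (b) and (c)

Over $X_d$, the equations of $Z_m$ say that $U_a\subseteq K_a$. Hence $Z_m|_{X_d}$ is empty unless $d\ge m$, and in that case
$$Z_m|_{X_d}\to X_d\ \text{ is the tower of Grassmann bundles }\ \mathrm{Gr}(m_a-m_{a-1},K_a/U_{a-1}).\tag{2}$$
Grassmann bundles are Zariski locally trivial, so
$$[Z_m]=\sum_{d\ \mathrm{admissible}}\ \prod_{a=1}^t{d_a-m_{a-1}\brack m_a-m_{a-1}}\,[X_d].\tag{3}$$
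We also have $[W_m]=\sum_{d\ge m}[X_d]$ for every $m\in\mathbb Z^t$.

**Proof of (b).** By (3), the coefficient of $[X_d]$ in $[Z_k]$ is
$$\prod_{a=1}^t{d_a-a+1\brack 1}=\prod_{a=1}^t\ \sum_{m_a=a}^{d_a}\mathbb L^{m_a-a}=\sum_{k\le m\le d}\mathbb L^{|m|-|k|}.$$
This is its coefficient on the right side of (b). ∎

For (c) we need a one-variable identity.

**Lemma 1.** *For $s\in\mathbb Z$ and $d\ge0$, the sum $\sigma(d)=\sum_{r\ge0}\gamma(s,r){d\brack r}$ equals $1$ if $d\ge s$, and $0$ otherwise.*

*Proof.* This is immediate if $s\le0$ or $d\le s$. It remains to show that $\sigma(d+1)=\sigma(d)$ for $d\ge s\ge1$. Put $e=d-s+1\ge1$ and $j=r-s$. We have
$${d+1\brack r}-{d\brack r}=\mathbb L^{e-j}{d\brack r-1},\qquad {d\brack r-1}{r-1\brack s-1}={d\brack s-1}{e\brack j}.$$
These identities and the $q$-binomial theorem give
$$\sigma(d+1)-\sigma(d)=\mathbb L^e{d\brack s-1}\sum_{j=0}^e(-1)^j\,\mathbb L^{\binom j2}{e\brack j}=\mathbb L^e{d\brack s-1}\prod_{i=0}^{e-1}(1-\mathbb L^i)=0.\qquad∎$$

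**Proof of (c).** By (3), the coefficient of $[X_d]$ on the right side of (c) is
$$\sum_m\ \prod_{a=1}^t\gamma(k_a-m_{a-1},\,m_a-m_{a-1}){d_a-m_{a-1}\brack m_a-m_{a-1}}.$$
We may sum over all $0\le m_1\le\cdots\le m_t$, because the $a$-th factor vanishes unless $k_a\le m_a\le d_a$.

Sum over $m_t$ first. Only the last factor involves $m_t$, and we may assume $m_{t-1}\le d_{t-1}\le d_t$. By Lemma 1, that factor sums to $1$ if $d_t\ge k_t$ and to $0$ otherwise. This value does not depend on $m_{t-1}$, so we can repeat the argument for $m_{t-1},\dots,m_1$. The total is $1$ if $d\ge k$ and $0$ otherwise, which is the coefficient of $[X_d]$ in $[W_k]$. ∎

## 4. Smoothness

**Lemma 2.** *For admissible $m$, the scheme $Z_m$ is the zero scheme of a section of a bundle $N$ on $G_m$ whose K-theory class is*
$$N=\sum_a (U_a/U_{a-1})^\vee\otimes F_a.\tag{4}$$
*If* (H) *holds and $m\ge k$, then $Z_m$ is empty or smooth of pure codimension $\operatorname{rk}N$.*

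*Proof.* On $G_m$, let $J_b\subseteq J_0=\mathrm{Hom}(E_t,F_1)$ consist of the maps $\psi$ with $\psi_a|_{U_a}=0$ for all $a\le b$. Locally choose splittings $U_a=C_1\oplus\cdots\oplus C_a$. The kernels of $F_1\to F_a$ increase with $a$, so the conditions defining $J_b$ are
$$\psi(C_a)\subseteq\ker(F_1\to F_a)\qquad(a\le b).$$
Hence the $J_b$ are subbundles, and $\psi\mapsto\psi_b|_{U_b}$ identifies $J_{b-1}/J_b$ with $\mathrm{Hom}(U_b/U_{b-1},F_b)$. Take $N=J_0/J_t$, with the section induced by $\varphi$. This proves the first assertion. The relative dimension of $G_m$ is $\sum_a(m_a-m_{a-1})(p_a-m_a)$, so
$$\dim G_m-\operatorname{rk}N=\dim X-\ell(m).$$

The second assertion is local on $X$, so trivialize both flags. Then $\varphi$ is a morphism $f:X\to M$, where $M$ is the vector space of $q_1\times p_t$ matrices. Let $M_d$ and $g:Z_m^M\to M$ be our constructions for the tautological map over $M$. Thus
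$$X_d=f^{-1}(M_d),\qquad Z_m=X\times_M Z_m^M.$$

The scheme $Z^M_m$ is the total space of the vector bundle $J_t$ over a tower of Grassmannians. It is therefore smooth and irreducible, of dimension $\dim M-\ell(m)$.

Taking $U_a=K_a$ identifies $M_d$ with the open subscheme of $Z_d^M$ where all the maps $E_a/U_a\to F_a$ are injective on fibres. So $M_d$ is empty or smooth of codimension $\ell(d)$. By the Jacobian criterion, (H) is then equivalent to
$$\operatorname{im}D_xf+\mathcal T_{f(x)}M_{d(x)}=M\qquad\text{for all }x\in W_k.\tag{5}$$

Now let $(x,z)\in Z_m$ and $d=d(x)$, so that $d\ge m\ge k$. By (2), the map $g^{-1}(M_d)\to M_d$ is smooth. Hence $\operatorname{im}D_zg\supseteq\mathcal T_{f(x)}M_d$, and (5) shows that $f$ and $g$ are transverse. Their fibre product $Z_m$ is therefore smooth of pure dimension $\dim X-\ell(m)$. ∎

## 5. The push-forward: proof of (a)

The relative tangent bundle of $G_m\to X$ has class $\sum_a(U_a/U_{a-1})^\vee\otimes(E_a-U_a)$. By Lemma 2, $Z_m$ has normal bundle $N$ and fundamental class $c_{\rm top}(N)$ in $G_m$. So (4) and the projection formula give
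$$T_y[Z_m]=\pi_*\big(\theta\,c_{\rm top}(N)\big)\cdot T_y[X],\qquad \theta=\prod_a Q\big((U_a/U_{a-1})^\vee\otimes(F_a-E_a+U_a)\big)^{-1}.\tag{6}$$

To evaluate this, refine the flag. Let $n=m_t$, and let $P=P_n\to\cdots\to P_0=X$ be the tower of bundles of lines $P_i=\mathbb P(E(i)/V_{i-1})$. Here $V_0=0$ and $V_i/V_{i-1}$ is the tautological line bundle on $P_i$. Put $\xi_i=-c_1(V_i/V_{i-1})$.

Setting $U_a=V_{m_a}$ defines a map $\rho:P\to G_m$. It is the tower of projective bundles $\mathbb P(U_{a(i)}/V_{i-1})$, of relative dimensions $m_{a(i)}-i$. Hence $\rho_*\prod_i\xi_i^{m_{a(i)}-i}=1$.

On $P$, the Chern roots of $U_a$ are $-\xi_1,\dots,-\xi_{m_a}$. Therefore $\rho^*\theta=\Theta_m(\xi_1,\dots,\xi_n)$, and
$$\pi_*\big(\theta\,c_{\rm top}(N)\big)=(\pi\rho)_*\Big(\Theta_m(\xi)\prod_i\eta_i\Big),\qquad \eta_i=\xi_i^{m_{a(i)}-i}\,c_{\rm top}\big((V_i/V_{i-1})^\vee\otimes F(i)\big).\tag{7}$$

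**Lemma 3.** *For every $f\in\Lambda[[z_1,\dots,z_n]]$,*
$$(\pi\rho)_*\Big(f(\xi)\prod_i\eta_i\Big)=f(R)\,\Delta_m.$$

*Proof.* Both sides are $\Lambda$-linear and vanish in high degree, so we may take $f=z^\nu$.

For a bundle $B$ of rank $b$, push-forward from $\mathbb P(B)$ sends $c_1(\mathcal O(1))^u$ to $c_{u-b+1}(-B)$ for all $u\ge0$ [F2, §§3.1–3.2]. Apply this to $B=E_a/V_{i-1}$, where $a=a(i)$ and $b=p_a-i+1$. For $s\ge0$, the map $P_i\to P_{i-1}$ sends
$$\xi_i^s\eta_i=\sum_{j=0}^{q_a} c_j(F_a)\,\xi_i^{\,s+m_a-i+q_a-j}$$
to
$$c_{\lambda_i+s}(F_a-E_a+V_{i-1})=\sum_r(-1)^re_r(\xi_1,\dots,\xi_{i-1})\,c(i)_{\lambda_i+s-r},$$
where $e_r$ is the elementary symmetric polynomial.

So $\eta_i$ times a polynomial in $\xi_1,\dots,\xi_i$ is pushed forward by the following rule. In the polynomial, replace $\xi_i$ by $z_i$; multiply by $z_i^{\lambda_i}\prod_{j<i}(1-\xi_j/z_i)$; then replace each power $z_i^u$, $u\in\mathbb Z$, by $c(i)_u$. The result is a polynomial in $\xi_1,\dots,\xi_{i-1}$ over $\Lambda$.

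The classes $\eta_j$ with $j<i$ come from $P_{i-1}$, so we may apply the rule for $i=n,\dots,1$ in turn. The left side of the lemma is therefore the image of
$$z^{\lambda+\nu}\prod_{j<i}\Big(1-\frac{z_j}{z_i}\Big)=\det\big(z_i^{\lambda_i+\nu_i+j-i}\big)$$
under the linear map $z^u\mapsto\prod_i c(i)_{u_i}$. The displayed equality is Vandermonde's identity. The image is $\det\big(c(i)_{\lambda_i+\nu_i+j-i}\big)=R^\nu\Delta_m$. ∎

Equations (6) and (7), with Lemma 3 for $f=\Theta_m$, prove (a). Applying $T_y$ to (c) then gives (1). This completes the proof of the Theorem. ∎

## 6. Comparison with the statements of [ACT]

### The hypothesis

In [ACT], a triple $\tau$ is first reduced to an *essential* triple by deleting redundant conditions. It is then *inflated*, by inserting redundant conditions on finer flags, to a triple $\tau'$ with $k'=(1,\dots,n)$. Neither step changes the locus $W_\tau$. Their resolution $\widetilde\Omega_\tau$ is, by definition, our $Z_{k'}$ for the inflated flags.

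They assume [ACT, §1.4] that each stratum $X_d$ with $d\ge k'$ is smooth of codimension $\ell(d)$, where $\ell$ is evaluated after deleting redundant conditions. Smoothness must be read scheme-theoretically, since otherwise the formulas already fail for a section of a line bundle with a double zero.

The deletions do not change $\ell(d)$. Indeed, if $X_d\ne\emptyset$, the numbers $\mu_a=q_a-p_a+d_a$ are the dimensions of the cokernels, so they are nonnegative and weakly decreasing. Append a final term $0$ to $\mu$. The redundant conditions, deleted one at a time, are those with $d_a=d_{a-1}$ or $\mu_a=\mu_{a+1}$. Deleting one changes $\ell(d)$ by $(d_a-d_{a-1})(\mu_a-\mu_{a+1})=0$. So their assumption is (H) for $\tau'$.

It also implies (H) for the essential triple. This follows from (5), because each stratum of $M$ for the finer flags lies in a stratum for the coarser flags. If the finer flags exist only on a flag bundle $X'\to X$, then (H) descends along this smooth surjection.

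### Their Theorem 1

For every $\tau$, part (a) applied to $\tau'$ gives
$$T_y[\widetilde\Omega_\tau]=\Bigg(\prod_{i<j}\frac1{Q(R_j-R_i)}\ \prod_i\frac1{Q\big(R_i\otimes(F'_i-E'_i)\big)}\ \Delta_{k'}\Bigg)\cdot T_y[X],\tag{8}$$
where $E_i'$ and $F_i'$ are the bundles of the inflated flags. Here $\Delta_{k'}$ is the determinantal formula for the class of $W_\tau$ [F1, AF]. This proves their Theorem 1.

When the essential triple has $k=(1,\dots,t)$, formula (8) is exactly their Theorem 3.1. For other $k$, the printed formula is our $(\Theta_k\Delta_k)\cdot T_y[X]$ with the factors $Q(R_i-R_j)$, $a(i)=a(j)$, left out. It fails in general.

**Example 1.** Take $X=\mathbb P^4$ with hyperplane class $h$. Take a general map $\mathcal O\oplus\mathcal O(-1)\to\mathcal O(1)$, and $k=(2)$. Then $\widetilde\Omega_\tau=Z_k=W_k$ is a smooth quadric surface. It is the only stratum, so the hypothesis holds. Its Euler characteristic is $4$.

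Here $\lambda=(1,1)$ and $c(1)=c(2)=(1+h)/(1-h)$. Hence
$$R_1^uR_2^v\Delta_k=c_{1+u}c_{1+v}-c_{2+u}c_v$$
equals $2h^{2+u}$ if $v=0$, and $0$ otherwise. So $R_1$ acts as $h$ and $R_2$ as $0$. At $y=-1$ we have $Q(z)=1+z$, and the printed formula gives
$$2h^2\cdot\frac{1+h}{1+2h}\cdot\frac{1-h}{1+h}\cdot(1+h)^5=2h^2+4h^3+2h^4.$$
This would make the Euler characteristic $2$. Part (a) has the extra factor $(1-h^2)^{-1}$ and gives the correct class $2h^2+4h^3+4h^4$.

### Their Theorem 2

Part (b) applied to $\tau'$ gives
$$T_y[\widetilde\Omega_\tau]=\sum_{m\ge k'}(-y)^{|m|-|k'|}\,T_y[W_m].\tag{9}$$
This is their formula, except that the sum runs over all $m\ge k'$, not only the weakly increasing ones.

To index it by weakly increasing sequences, note that $W_m$ is unchanged as a set when each $m_i$ is replaced by $\max_{j\le i}m_j$. After collecting terms, a weakly increasing $m$ has coefficient
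$$\prod_{i:\ m_i>m_{i-1}}(-y)^{m_i-i}\ \prod_{i:\ m_i=m_{i-1}}\big(1+(-y)+\cdots+(-y)^{m_i-i}\big).$$
This agrees with the printed coefficient unless $m_{i-1}=m_i>i$ for some $i$.

**Example 2.** Take $X=\mathrm{Gr}(3,\mathbb C^7)$, with $E_1=E_2$ the tautological bundle. Let $F_1=\mathbb C^7/\mathbb C^3$, $F_2=\mathbb C^7/\mathbb C^5$ and $k=(1,2)$. This triple is essential and needs no inflation. Hypothesis (H) holds because the frame bundle of $E_1$ is open in $\mathrm{Hom}(\mathbb C^3,\mathbb C^7)$ and so maps smoothly to $M$.

Choosing first $U_1$, then $U_2$, then the 3-plane exhibits $\widetilde\Omega_\tau$ as a tower with fibres $\mathbb P^2,\mathbb P^3,\mathbb P^4$. Its Euler characteristic is $60$.

The loci $W_m$ are Schubert varieties. Counting the coordinate subspaces they contain gives:

| $m$ | $(1,2)$ | $(1,3)$ | $(2,2)$ | $(2,3)$ | $(3,3)$ |
|---|---|---|---|---|---|
| $\chi(W_m)$ | 28 | 10 | 13 | 7 | 1 |

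At $y=-1$ the printed formula gives the sum of these numbers, which is $59$. Formula (9) also has the term $m=(3,2)$, which supplies the missing $1$.

### Their Theorem 3

Formula (1) computes $T_y[W_\tau]$ for every triple. Applied to the essential triple, it involves only the Chern classes of the given bundles.

As a check, in Example 2 part (c) reads
$$[W_{(1,2)}]=[Z_{(1,2)}]-\mathbb L[Z_{(1,3)}]-\mathbb L[Z_{(2,2)}]+\mathbb L^3[Z_{(3,3)}].$$
On Euler characteristics this is $28=60-18-15+1$.

Some $Z_m$ in (c) may fail to be birational to $W_m$, which does not affect (1). To use only resolutions, as in [ACT], restrict (3) to those $m,d\ge k$ for which $M_m$ and $M_d$ are nonempty. This system is unitriangular, so it expresses $[W_k]=\sum_{d\ge k}[X_d]$ through these $[Z_m]$.

Each such $Z_m$ resolves $W_m$. The map is an isomorphism over $X_m$ by (2). For $d\ne m$, the part of $Z_m$ over a nonempty $X_d$ has, by (2) and (H), the same codimension as the part of $Z_m^M$ over $M_d$. That codimension is positive, because $Z_m^M$ is irreducible and contains $M_m$ as a nonempty open subset.
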